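\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumptions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^d}
\newcommand{\V}{\mathbf{V}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\step}[2]{\medskip\noindent Step #1: \emph{#2}\\}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Round Points and Cylindrical Singularities for a System Coupling\\ Scaled Mean Curvature Flow and Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the gradient flow in which a hypersurface moves by its mean curvature, multiplied by a function $g(c)$ of a concentration $c$ that diffuses on it. We assume that $g$ has a positive limit at infinity and that the diffusivity is non-increasing and decays at most polynomially. For embedded mean convex hypersurfaces of dimension at most three and arbitrary positive concentrations, we show that every singularity at the maximal time is modeled on a round sphere or cylinder of multiplicity one. The concentration blows up exactly at these points, and elsewhere the solution stays smooth. In particular, every convex curve shrinks to a round point. The geometric part of the result holds up to dimension six. A main tool is a new monotonicity formula for the coupled system.
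\end{abstract}

\section{Introduction}

Let a closed hypersurface $\Gamma_t\subset\R^{d+1}$ and a concentration $c>0$ on it evolve according to
\begin{subequations}\label{sys}
\begin{align}
V&=-g(c)H, \label{sys1}\\
\partial^\square c&=\Delta_\Gamma G'(c)-cHV. \label{sys2}
\end{align}
\end{subequations}
In these equations $V$ is the outer normal velocity, $\partial^\square$ is the time derivative along normal trajectories, $G$ is a given energy density and $g(c):=G(c)-cG'(c)$. Our mean curvature $H$ is positive on spheres, which is the opposite of the convention in \cite{ABG2}.

Abels, B\"urger and Garcke proved short time existence for \eqref{sys} in \cite{ABG1}. In \cite{ABG2} they identified the system as a gradient flow of $\int_\Gamma G(c)$ at fixed mass and asked which features of mean curvature flow it retains. They showed that mean convexity is preserved, that convexity and embeddedness can be lost, and that spheres can exist forever. They also raised the question whether the surface shrinks to a point or is held up by the concentration, and answered it for spheres with constant concentration. The other work on this system that we know of concerns numerical analysis \cite{EGK} and modeling \cite{BNV}.

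We determine how embedded mean convex solutions end. Under the conditions on $G$ in Section \ref{sec:G}, and with no smallness assumption on the data, we prove the following for $d\le3$.
\begin{itemize}
\item The maximal time is finite. At every singular point the rescaled surfaces subconverge, with multiplicity one, to a round sphere or cylinder, and $c$ tends to infinity. Near all other points the solution extends smoothly to the maximal time (Theorems \ref{thm:A} and \ref{thm:B}).
\item Every convex curve shrinks to a round point, whatever the initial concentration. A strictly convex hypersurface does so if the concentration lies above a threshold that depends only on the hypersurface and on $G$ (Corollary \ref{cor:round}).
\end{itemize}
Thus convexity can be lost during the evolution, but all singularity models are convex. For $4\le d\le6$ we obtain the same models, with only $C^{1,\alpha}$ bounds at the remaining points. We do not treat $d\ge7$, the uniqueness of the axes of the cylinders, or the flow after the first singular time.

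\subsection{The Scaled Mean Curvature Flow Equation}

For constant $g$, the round point theorem is due to Gage and Hamilton \cite{GH} and Huisken \cite{Hu84}. The cylindrical nature of mean convex singularities was established by Huisken and Sinestrari \cite{HS} and White \cite{W00,W03}; see also \cite{HK}. These proofs use maximum principles for curvature quantities or Huisken's monotonicity formula \cite{Hu90}. Neither applies directly to \eqref{sys1}. Second derivatives of $g(c)$ enter the evolution of the curvature, and the only immediate information on $g(c)$ is that it is bounded above and below.

Our geometric arguments therefore never differentiate the curvature. From White \cite{W00} we take one-sided minimization and the plan of excluding double planes by showing that holes expand and sheets separate. We prove these statements for a mobility that is merely bounded, using Wickramasekera's regularity theorem \cite{Wi} and a variant of Ilmanen's localized avoidance principle \cite{Il}. The $\eps$-regularity theorem in Section \ref{sec:flat} follows the blow-up scheme of \cite{Br,KT}, combined with sliding paraboloids as in \cite{Sa}.

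\subsection{The Energy Density Function $G$}\label{sec:G}

Since $g'=-cG''$, the parabolicity conditions $G''>0$ and $g>0$ of \cite{ABG1} imply that $g$ decreases to a limit $g_\infty\ge0$. We use the hypotheses
\begin{itemize}
\item[(G1)] $G\in C^\infty((0,\infty))$, $G''>0$, $G'''\le0$ and $g_\infty>0$;
\item[(G2)] there is $N_0$ such that $G''(c)\ge c^{-N_0}$ for all large $c$.
\end{itemize}
Condition (G2) is needed only for smoothness in dimensions two and three. Both conditions hold for $G(c)=1+\sqrt{1+c^2}$, and for
\[
G(c)=\sigma+\frac{c^s}{1-s}+\alpha c,\qquad s<0,\ \sigma>0 .
\]
For $\sigma=0$ and $s<-2/d$ this is the density for which spheres exist forever \cite[Section 3.2]{ABG2}. So the condition $g_\infty>0$ cannot simply be omitted.

\subsection{The Diffusion Equation}

The diffusivity $G''(c)$ is at most of order $c^{-2}$. Hence \eqref{sys2} degenerates exactly where singularities are expected, and it gives no uniform modulus of continuity for $g(c)$.

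Our substitute is a monotonicity formula (Theorem \ref{thm:mono}). As in the kinetic formulation of degenerate parabolic equations \cite{CP}, we treat each level $k$ of the concentration separately. We pair the set $\{c<k\}$ with a backward heat kernel of diffusivity $G''(k)$, and sum over $k$ with a rapidly decaying weight. The source term in \eqref{sys2} then absorbs the mismatch between the two diffusion speeds. The formula shows that $g(c)$ is almost constant in space on all but a bounded number of scales.

The degeneracy also leaves room for $c$ to blow up while the surface stays $C^{1,\alpha}$. We rule this out in Section \ref{sec:smooth}.

\section{Preliminaries}

\subsection{Geometric Setting}

We write $x=(x',x_{d+1})$, and $B_r$, $B'_r$ for open balls in $\R^{d+1}$, $\R^d$. The operators $\nabla,\Delta$ are Euclidean and $\nabla_\Gamma,\Delta_\Gamma$ are intrinsic. Integrals over hypersurfaces are taken with respect to $\Ha$. Let $\nu$ be the outer normal, $A=\nabla_\Gamma\nu$, and
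\[
v:=g(c)H,\qquad D:=G'',\qquad \mu:=G'(c).
\]
We often write $g$ for $g(c)$. The standard evolution formulas read
\begin{equation}\label{evol}
\partial^\square c=\Delta_\Gamma\mu+cvH,\qquad
\partial^\square H=\Delta_\Gamma v+|A|^2v,\qquad
\ddt\int_{\Gamma_t}f=\int_{\Gamma_t}\partial^\square f-vHf .
\end{equation}
The system is invariant under $(x,t)\mapsto(rx,r^2t)$, with the values of $c$ unchanged.

\subsection{The Maximal Solution}

\begin{ass}\label{ass}
The density $G$ satisfies {\rm(G1)}. The hypersurface $\Gamma_0$ is smooth, closed, connected and embedded, with $H\ge0$. The initial concentration $c_0$ is smooth and $c_0\ge c_-$ for a constant $c_->0$. The pair $(\Gamma,c)$ is the smooth solution of \eqref{sys} with these data, on its maximal interval $[0,T)$.
\end{ass}

The solution exists by \cite{ABG1} and Schauder theory. By \cite[Sections 3.3 and 3.6]{ABG2} we have $H>0$ for $t>0$, and $c\ge c_-$. In particular, $G$ may be modified below $c_-/2$ to fit the setting of \cite{ABG1}.

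In all proofs we rescale $G$ and time so that $g_\infty=1$. With $\Lambda:=g(c_-)$ we have, for $c\ge c_-$,
\begin{equation}\label{G}
1\le g(c)\le\Lambda,\qquad D(c)\le Cc^{-2},\qquad \int_c^\infty D(k)\,\mathrm dk\le C\sqrt{D(c)} .
\end{equation}
The second bound follows from $g(c/2)-g(c)\ge\frac38c^2D(c)$. The third follows by integrating $D(k)\le\min\{D(c),Ck^{-2}\}$.

\begin{lemma}[Nesting]\label{lem:nest}
Under Assumptions \ref{ass}, $T<\infty$, and the $\Gamma_t$ are embedded and bound strictly decreasing compact sets $K_t$. As long as $x\in K_t$, the function $\dist(x,\Gamma_t)^2+2d\Lambda t$ is non-decreasing.
\end{lemma}

\begin{proof}
At a first time of self-contact, two adjacent sheets are tangent. If the region between them was exterior, it was growing, which is impossible. If it was interior, comparison of the second fundamental forms shows that the sum of the two mean curvatures is non-positive, which is also impossible. So $\Gamma_t$ stays embedded, and $v>0$ gives the nesting.

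At a point farthest from the origin we have $v\ge H\ge d/|x|$, so $T<\infty$. At a point nearest to an interior point $x$ we have $v\le d\Lambda/\dist(x,\Gamma_t)$, which gives the last claim.
\end{proof}

We put $K_T:=\bigcap_{t<T}K_t$.

\subsection{One-Sided Minimization and Clearing Out}

\begin{lemma}[One-Sided Minimization, cf.\ \cite{W00}]\label{lem:om}
There is $r_0>0$ such that the following holds for $t\ge T/2$.
\begin{enumerate}
\item[(i)] $\Ha(\Gamma_t\cap W)\le\Ha(\partial W\setminus K_t)$ for every bounded open set $W$ of diameter at most $2r_0$. In particular $\Ha(\Gamma_t\cap B_r(x))\le Cr^d$ for all $x$ and $r$.
\item[(ii)] If $r\le r_0$ and $U$ is a component of $B_r(x)\setminus K_t$ with $x\in\overline U$, then $|U|\ge r^{d+1}/C(d)$.
\end{enumerate}
If $\Gamma_0$ is convex with $H>0$, then $K_t$ has least perimeter among all its bounded supersets, and one may take $r_0=\infty$.
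\end{lemma}

\begin{proof}
The normals of the earlier surfaces form a unit vector field on $K_{T/4}\setminus\operatorname{int}K_t$ with divergence $H>0$. By the divergence theorem, $K_t$ has least perimeter among all sets $E$ with $K_t\subset E\subset K_{T/4}$. Choose $2r_0<\dist(K_{T/2},\Gamma_{T/4})$. Then (i) is trivial if $W$ misses $K_t$, and otherwise follows with $E=K_t\cup W$. The area bound for $r>r_0$ holds because the total area decreases.

With $E=K_t\cup(U\cap B_s(x))$ we get $\Ha(\partial U\cap B_s(x))\le\Ha(U\cap\partial B_s(x))$ for almost every $s<r$. By the isoperimetric inequality, $f(s)=|U\cap B_s(x)|$ satisfies $f^{d/(d+1)}\le Cf'$. This gives (ii).

In the convex case use $K_0$ in place of $K_{T/4}$, and note that intersecting with $K_0$ does not increase perimeter.
\end{proof}

From now on, statements about the flow at a scale $r$ refer to $r\le r_0$ and to times in $[T/2,T)$.

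\begin{lemma}[Clearing Out]\label{lem:clear}
There is $\eps_0=\eps_0(d)>0$ such that
\[
r\Ha(\Gamma_t\cap B_{3r}(x))+|K_t\cap B_{3r}(x)|\le\eps_0r^{d+1}
\]
implies $x\notin K_{t+r^2}$.
\end{lemma}

\begin{proof}
Let $x=0$, $t=0$, $r=1$, and suppose $0\in K_1$. For a cut-off function $\phi\geq 0$ we have $\ddt\int\phi\le\int v|\nabla\phi|$. The space-time integral of $v$ over $B_3$ is the volume swept out there. Hence $\Ha(\Gamma_s\cap B_2)\le C\eps_0$ for $s\in[0,1]$.

For each $z\in B_1\setminus K_0$ there is a first $s\in(0,1)$ with $\dist(z,K_s)=s$. Then $z=p+s\nu(p)$ for a nearest point $p\in\Gamma_s\cap B_2$. At $p$ we have $\mathrm{Id}+sA\ge0$ and $0<H\le v\le1$. The Jacobian of $(p,s)\mapsto p+s\nu$ at such a point is $(1-v)\det(\mathrm{Id}+sA)\le(1+1/d)^d$. The area formula gives $|B_1|-\eps_0\le C\eps_0$, which is false for small $\eps_0$.
\end{proof}

\section{Singularities of Solutions}

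We can now state the results.

\begin{theorem}[Classification of Singularities]\label{thm:A}
Let Assumptions \ref{ass} hold with $1\le d\le6$. Every $x_0\in\partial K_T$ is of exactly one of the following two kinds.
\begin{enumerate}
\item[(a)] \emph{Flat.} For every $\alpha\in(0,1)$ there is a neighborhood of $x_0$ in which, for $t$ close to $T$, $\Gamma_t$ is a single graph with $C^{1,\alpha}$ norm bounded independently of $t$.
\item[(b)] \emph{Cylindrical.} There is $k\in\{1,\dots,d\}$ such that every sequence $t_i\nearrow T$ has a subsequence along which $(T-t_i)^{-1/2}(\Gamma_{t_i}-x_0)$ converges to a rotation of
\[
S^k\big(\sqrt{2kg_\infty}\big)\times\R^{d-k}.
\]
The convergence has multiplicity one and is in $C^{1,\alpha}_{\rm loc}$ for all $\alpha<1$. Moreover, $c(x,t)\to\infty$ as $(x,t)\to(x_0,T)$ with $x\in\Gamma_t$.
\end{enumerate}
The set $S$ of cylindrical points is compact and has Hausdorff dimension at most $d-1$.
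\end{theorem}

If (b) holds with $k=d$, then $K_T=\{x_0\}$ because $\Gamma_t$ is connected, and no subsequences are needed. We then say that the solution \emph{shrinks to a round point}.

\begin{theorem}[Absence of Other Singularities]\label{thm:B}
Let Assumptions \ref{ass} hold. Let $d=1$, or let $d\in\{2,3\}$ and assume {\rm(G2)}. Then $\Gamma$ and $c$ extend smoothly to time $T$ near every flat point, and $S\neq\emptyset$. Thus $S$ is the blow-up set both of the curvature and of the concentration.
\end{theorem}

\begin{corollary}[Round Points]\label{cor:round}
Assume {\rm(G1)}.
\begin{enumerate}
\item[(i)] Every smooth convex curve with a smooth positive concentration shrinks to a round point in finite time. The rescaled curves converge in $C^2$.
\item[(ii)] Let $d\in\{2,3\}$, assume {\rm(G2)}, and let $\Gamma_0$ have positive principal curvatures. There is $c_*=c_*(\Gamma_0,G)$ such that the solution shrinks to a round point for every smooth $c_0\ge c_*$.
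\end{enumerate}
\end{corollary}

\subsection{A Monotonicity Formula}

Fix $x_0\in\R^{d+1}$ and $t_0\in(0,T]$. For $t<t_0$ and $\beta>0$ put
\[
\tau=t_0-t,\qquad y=\frac{(x-x_0)\cdot\nu}{2\tau},\qquad
\rho_\beta=\tau^{-d/2}\exp\Big(-\frac{|x-x_0|^2}{4\beta\tau}\Big).
\]
Define
\[
q(k)=\frac{(D(k)+\Lambda)^2}{D(k)},\qquad
\omega(k)=\exp\Big(-\frac1{c_-}\int_{c_-}^kq\Big),\qquad
\Phi_{x_0,t_0}=\int_{c}^\infty\omega(k)\rho_{D(k)}\,\mathrm dk .
\]
Since $q\ge4\Lambda$, the weight $\omega$ decays at least exponentially, and $\int_c^\infty q\omega=c_-\omega(c)$.

\begin{theorem}[Monotonicity]\label{thm:mono}
Assume {\rm(G1)} with $g_\infty=1$. For every smooth closed immersed solution with $c\ge c_-$, in any dimension, $\Phi=\Phi_{x_0,t_0}$ satisfies
\[
\ddt\int_{\Gamma_t}\Phi\le-\int_{\Gamma_t}\Big[\Big(|\omega'(c)|D(c)|\nabla_\Gamma c|^2+\frac{c_-}2\omega(c)H^2\Big)\rho_{D(c)}+\frac{y^2\Phi}{2D(c_-)}\Big].
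\]
\end{theorem}

\begin{proof}
For an ambient function $f$ we have $\partial^\square f=\partial_tf-v\nu\cdot\nabla f$ and $\Delta_\Gamma f=\operatorname{tr}_\Gamma\nabla^2f-H\nu\cdot\nabla f$. Also $\nu\cdot\nabla\rho_\beta=-y\rho_\beta/\beta$ and $\partial_t\rho_\beta+\beta\operatorname{tr}_\Gamma\nabla^2\rho_\beta=-y^2\rho_\beta/\beta$. Hence
\begin{equation}\label{kernel}
\partial^\square\rho_\beta+\beta\Delta_\Gamma\rho_\beta-vH\rho_\beta=-(v-y)\Big(H-\frac y\beta\Big)\rho_\beta
\le\Big(\frac{(\beta+\Lambda)^2}{2\beta}H^2-\frac{y^2}{2\beta}\Big)\rho_\beta .
\end{equation}
Let $R(k)=\omega(k)\rho_{D(k)}$. Then $\partial^\square\Phi=-R(c)(\Delta_\Gamma\mu+cvH)+\int_c^\infty\partial^\square R(k)\,\mathrm dk$. Integrating by parts,
\[
-\int_{\Gamma_t}R(c)\Delta_\Gamma\mu=\int_{\Gamma_t}(\partial_kR)(c)D(c)|\nabla_\Gamma c|^2+D(c)\nabla_\Gamma c\cdot(\nabla_\Gamma R)(c).
\]
The divergence theorem for the field $\int_c^\infty D(k)\nabla_\Gamma R(k)\,\mathrm dk$ shows that the last term contributes $\int_{\Gamma_t}\int_c^\infty D(k)\Delta_\Gamma R(k)\,\mathrm dk$. With \eqref{evol} and \eqref{kernel} we obtain
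\[
\ddt\int_{\Gamma_t}\Phi\le\int_{\Gamma_t}\Big[(\partial_kR)(c)D(c)|\nabla_\Gamma c|^2-cgH^2R(c)+\int_c^\infty\Big(\frac{q(k)}2H^2-\frac{y^2}{2D(k)}\Big)R(k)\,\mathrm dk\Big].
\]
Since $D$ is non-increasing, so is $k\mapsto\rho_{D(k)}$. Therefore $\partial_kR\le\omega'\rho_D$ and $\int_c^\infty qR\le c_-R(c)$. As $cg\ge c_-$, the claim follows.
\end{proof}

Integrating in time, we find for $t_0\ge T/2$ and every integer $n\ge c_-$
\begin{equation}\label{diss}
\int_0^{t_0}\int_{\Gamma_t\cap\{c\le n\}}\big(|\nabla_\Gamma g|^2+y^2\big)\rho_{D(n+1)}\,\mathrm dt\le C(n),
\end{equation}
uniformly in $(x_0,t_0)$. We call a scale $r$ \emph{$n$-good} at $(x_0,t_0)$ if
\[
\int_{t_0-r^2}^{t_0-r^2/n}\int_{\Gamma_t\cap B_r(x_0)\cap\{c\le n\}}|\nabla_\Gamma g|^2\,\mathrm dt\le\frac{r^d}n .
\]
On this domain $\rho_{D(n+1)}\ge r^{-d}/C(n)$. For fixed $\theta\in(0,1)$, the time intervals belonging to the scales $\theta^jr$ have bounded overlap. So by \eqref{diss},
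\begin{equation}\label{bad}
\text{at most $N_1$ of the scales $\theta^jr$, $j\ge0$, fail to be $n$-good,}
\end{equation}
where $N_1$ depends on $n$, $\theta$ and the solution, but not on $(x_0,t_0)$ or $r$.

\subsection{Static Limits}

From here on $d\le6$. Consider translated and dilated time slices $K^i$ with boundaries $\Gamma^i$, possibly of different solutions, such that the dilated radii $r_0$ tend to infinity. We call the sequence \emph{static} if $\int_{\Gamma^i\cap B_R}H\to0$ for every $R$. We call it \emph{shrinking} if $\int_{\Gamma^i\cap B_R}|H-x\cdot\nu/2|\to0$ for every $R$.

In both cases the areas and first variations are locally bounded. Along a subsequence, $K^i\to E$ in $L^1_{\rm loc}$ and $\Gamma^i$ converges to an integral varifold $\V$. Its mean curvature vector is $0$ or $-x^\perp/2$, respectively. Let $\Sigma$ be the support of $\V$. Its complement splits into two open sets: $I$, where $\chi_E=1$, and $O$, where $\chi_E=0$.

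By Lemma \ref{lem:om}(ii), compact subsets of $I$ lie in $K^i$ for large $i$. Hence Lemma \ref{lem:om}(i) gives
\begin{equation}\label{omlim}
\|\V\|(W)\le\Ha(\partial W\setminus I)\qquad\text{for all bounded open $W$ with $\Ha(\partial W)<\infty$.}
\end{equation}
Near a point where $\Sigma$ is smooth, the multiplicity is constant. Let $j\in\{0,1,2\}$ be the number of sides of $\Sigma$ that lie in $O$. Applying \eqref{omlim} to thin neighborhoods of a disc shows that the multiplicity is at most $j$. By Proposition \ref{prop:parity} it is odd exactly if $j=1$. Therefore
\begin{equation}\label{mult}
\text{at smooth points, the multiplicity equals the number of sides in $O$.}
\end{equation}
By a diagonal argument, every tangent cone of $\V$ is the limit of a static sequence.

\begin{proposition}[Static Limits]\label{prop:static}
For a static sequence, $\Sigma$ is a finite, possibly empty, union of parallel hyperplanes. Each component of $O$ is a half-space or $\R^{d+1}$.
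\end{proposition}

\begin{proof}
Let $\varphi$ be smooth with compact support in the smooth part of $\Sigma$. Put $\psi=(|\varphi|-\eps)_+$, where $\eps>0$ is a regular value of $|\varphi|$. Apply \eqref{omlim} to $W=\{x+\sigma\nu(x):|\sigma|<s\psi(x)\}$ for small $s$. By \eqref{mult}, equality holds at $s=0$, and the first variation vanishes. The second order terms give $\int|A|^2\psi^2\le\int|\nabla_\Sigma\psi|^2$. Letting $\eps\to0$, we see that the smooth part is stable.

Suppose that a tangent cone is supported on at least three half-hyperplanes with a common boundary. Let $\vartheta$ be the sum of their multiplicities. The cone satisfies \eqref{omlim} and \eqref{mult}, so one of the wedges between consecutive half-hyperplanes lies in its set $O$. By stationarity this wedge has angle less than $\pi$. In the planar cross-section, take the unit segments on all rays and the triangle spanned by the two segments bounding this wedge. Its third side has length $\ell<2$. Let $W'$ be the $\eps$-neighborhood of this figure. Then \eqref{omlim} for $W'\times(-R,R)^{d-1}$ gives, as $R\to\infty$,
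\[
\vartheta\le\vartheta-2+\ell+O(\eps).
\]
This is false for small $\eps$.

By Proposition \ref{prop:wick}, $\Sigma$ is a union of parallel hyperplanes, and the area bound makes it finite. Suppose a slab is a component of $O$. Intersect a thin neighborhood of the slab with a perpendicular cylinder of radius $R$. For this $W$, the left side of \eqref{omlim} exceeds the right side by $2|B'_R|-O(R^{d-1})$, a contradiction.
\end{proof}

\subsection{Separation of Sheets}

The next lemma says that a thin layer which survives for a while has no holes.

\begin{lemma}[Separation]\label{lem:sep}
There is $N=N(d)$ with the following property. Let $Nh\le r_0$, $r\ge8h$ and $t+Nh^2<T$. Let $P$ be a hyperplane through $p$ with unit normal $\nn$. Assume that $K_t\cap B_r(p)$ lies within distance $h$ of $P$, and that $\dist(x,K_{t+Nh^2})<h$ for all $x\in P\cap B_{2r}(p)$. Then the points $p\pm r\nn/2$ lie in different components of $B_r(p)\setminus K_t$.
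\end{lemma}

\begin{proof}
For a closed set $K$ write $\delta_K=\min\{\dist(\cdot,K),4h\}$.

\step{1}{Almost static times}
We claim that there is $N(d)$ such that, for every $z$, $t$, $h$ with $Nh\le r_0$ and $t+Nh^2<T$, there are $t'\in[t,t+Nh^2]$ and a set $O$ as in Proposition \ref{prop:static} with
\begin{equation}\label{model}
|\delta_{K_{t'}}-\delta_{\R^{d+1}\setminus O}|\le h/10\quad\text{on }B_{10h}(z).
\end{equation}
Otherwise take counterexamples with $N=i\to\infty$, normalized to $z=0$, $t=0$, $h=1$. Let $R_i=i^{1/(2d+2)}$. The function
\[
t\mapsto|B_{R_i}\setminus K^i_t|+\int_{B_{10}}\delta_{K^i_t}\,\mathrm dx
\]
is non-decreasing and at most $C\sqrt i$. So its increment tends to zero on suitable intervals $[t_i,t_i+1]\subset[0,i]$. Since $H\le v$, there are $s_i\in[t_i,t_i+\frac12]$ for which $K^i_{s_i}$ is a static sequence. Let $O$ belong to its limit.

Every point outside $O$ is a limit of points of $K^i_{s_i}$. By Lemma \ref{lem:clear}, compact subsets of $O$ miss $K^i_{t_i+1}$ for large $i$. Hence
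\[
\limsup_i\delta_{K^i_{s_i}}\le\delta_{\R^{d+1}\setminus O}\le\liminf_i\delta_{K^i_{t_i+1}} .
\]
These functions are $1$-Lipschitz, and $\delta_{K^i_{t_i+1}}-\delta_{K^i_{s_i}}\to0$ in $L^1(B_{10})$. So \eqref{model} holds for large $i$, a contradiction.

\step{2}{Widening of a channel}
The \emph{clearance} of a set at time $t$ is its distance from $K_t$. It is non-decreasing in $t$. Let a path have clearance at least $h$ at time $t$, and let its end points have clearance at least $3h$. We claim that the end points can be joined, within distance $4h$ of the path, by a path of clearance at least $2h$ at time $t+Nh^2$.

Choose points $z_0,\dots,z_m$ along the path, including its ends, with $|z_l-z_{l+1}|\le h/2$. Step 1 gives a time $t_l$ and a set $O_l$ for each $z_l$. Move $z_l$ by $3h$ in the direction of the inner normal of its component of $O_l$, and call the result $z_l'$. If $O_l=\R^{d+1}$ or $l\in\{0,m\}$, put $z'_l=z_l$. At time $t_l$, the segment $[z_l,z_l']$ has clearance at least $h/2$, and $z_l'$ has clearance at least $3h$.

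Now use \eqref{model} at the later of the times $t_l,t_{l+1}$. The polygon $z_l'z_lz_{l+1}z_{l+1}'$ has clearance at least $h/2$, so it lies in one component of the corresponding set $O$. On this component $\delta_{\R^{d+1}\setminus O}$ is concave. Hence $[z_l',z_{l+1}']$ has clearance at least $3h-h/5$. The polygon $z_0'\dots z_m'$ proves the claim.

\step{3}{Conclusion}
Suppose that a path in $B_r(p)\setminus K_t$ joins the points $p\pm r\nn/2$. Its clearance is at least $2^{-m}h$ for some $m$. Apply Step 2 with $2^{-m}h,\dots,h/2$ in turn. We obtain a path in $B_{r+4h}(p)$ with clearance at least $h$ at time $t+Nh^2$. It crosses $P$, contrary to the assumption.
\end{proof}

\subsection{Improvement of Flatness}\label{sec:flat}

Let $x_0\in\Gamma_{t_0}$. We call the flow \emph{$\eta$-flat} at $(x_0,t_0)$ on the scale $r$, in the unit direction $e$, if for all $t\in[t_0-r^2,t_0]$
\begin{equation}\label{flat}
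\{(x-x_0)\cdot e\le-\eta r\}\subset K_t\subset\{(x-x_0)\cdot e\le\eta r\}
\end{equation}
holds within $B_r(x_0)$.

\begin{lemma}[Improvement of Flatness]\label{lem:imp}
Given $\alpha\in(0,1)$, there are $\theta\in(0,\frac18)$, $n$ and $\eta_0>0$, depending only on $d,\alpha,G,c_-$, with the following property. If the flow is $\eta$-flat at a point on an $n$-good scale $r$, and $\eta\le\eta_0$, then it is $\theta^\alpha\eta$-flat there on the scale $\theta r$. The direction changes by at most $C\eta$.
\end{lemma}

\begin{proof}
We fix $\theta$ at the end, depending only on $d,\Lambda,\alpha$. Take counterexamples with $\eta=\eta_i\to0$ and $n=n_i\to\infty$, normalized to $x_0=0$, $t_0=0$, $r=1$, $e=e_{d+1}$. Write $Z_s=B_s'\times(-\frac14,\frac14)$.

\step{1}{Excess estimates}
Take a smooth $\psi$ with $|\nabla\psi|\le C\eta$, $\psi\ge2\eta$ on $B'_{3/4}$ and $\psi\le-2\eta$ near $\partial B'_{7/8}$, whose graph is transversal to $\Gamma_t$. Let $W=Z_{7/8}\cap\{x_{d+1}<\psi(x')\}$. Then $\partial W\setminus K_t$ is part of this graph. The divergence theorem for $e_{d+1}$ on $W\setminus K_t$ shows that the flux of $e_{d+1}$ through this part equals $\int_{\Gamma_t\cap W}\nu_{d+1}$. Subtracting this identity from Lemma \ref{lem:om}(i) gives
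\begin{equation}\label{excess}
\int_{\Gamma_t\cap Z_{3/4}}(1-\nu_{d+1})\le\int_{B'_{7/8}}\big(\sqrt{1+|\nabla\psi|^2}-1\big)\,\mathrm dx'\le C\eta^2 .
\end{equation}
By the area formula, $\Gamma_t\cap Z_{3/4}$ has exactly one point over each $x'$ outside a set of measure $O(\eta^2)$. The part of $\Gamma_t$ over that set has area $O(\eta^2)$.

For a cut-off function $\phi(x')$ supported in $B'_{3/4}$, the integral $\int_{\Gamma_t\cap Z_{3/4}}\phi^2$ differs from $\int\phi^2\,\mathrm dx'$ by $O(\eta^2)$. Its time derivative is $-\int(vH\phi^2+2v\phi\,\nu'\cdot\nabla\phi)$, and $|\nu'|^2\le2(1-\nu_{d+1})$. Hence
\begin{equation}\label{H2}
\int_{-1}^0\int_{\Gamma_t\cap Z_{2/3}}H^2\,\mathrm dt\le C\eta^2 .
\end{equation}

\step{2}{The mobility is almost constant in space}
Put $g_n=g(\min\{c,n\})$, so that $|g-g_n|\le g(n)-1\to0$. Let $f(x',t)$ be the sum of $\operatorname{sgn}(\nu_{d+1})g_n$ over the points of $\Gamma_t\cap Z_{3/4}$ above $x'$. By Stokes' theorem, the total variation of $f(\cdot,t)$ on $B'_{3/4}$ is at most $\int_{\Gamma_t\cap Z_{3/4}}|\nabla_\Gamma g_n|$. As the scale is good, the integral of this bound over $t\in[-1,-1/n]$ tends to zero. By Poincar\'e's inequality and Step 1, there are measurable functions $\beta_i(t)\in[1,\Lambda]$ with
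\begin{equation}\label{beta}
\int_{-1}^0\int_{\Gamma_t\cap Z_{3/4}}|g-\beta_i(t)|^2\,\mathrm dt\to0 .
\end{equation}

\step{3}{Linearization}
Define
\[
u_i(x',t)=\eta^{-1}\Big(\mathcal H^1\{s\in(-\tfrac14,\tfrac14):(x',s)\in K_t\}-\tfrac14\Big).
\]
Then $|u_i|\le1$ and $u_i$ is non-increasing in $t$. For $\phi\in C_c^\infty(B'_{2/3})$, with surface integrals over $\Gamma_t\cap Z_{2/3}$, we have
\[
\eta\int u_i\nabla\phi\,\mathrm dx'=\int\phi\,\nu',\qquad
\eta\ddt\int u_i\phi\,\mathrm dx'=-\int gH\phi,\qquad
\int H\nu_{d+1}\phi=-\int\nu_{d+1}\,\nu'\cdot\nabla\phi .
\]
The last identity is the first variation formula for the field $\phi e_{d+1}$. The first identity and \eqref{excess} bound $u_i$ in $BV$. So a subsequence converges in $L^1$ to some $u$, and $\beta_i\rightharpoonup\beta$ weakly-$*$.

By \eqref{excess} and \eqref{H2}, dropping $\nu_{d+1}$ on both sides of the last identity costs $O(\eta^2)$ after integration in time. By \eqref{H2} and \eqref{beta}, replacing $g$ with $\beta_i$ in the second identity costs $o(\eta)$. Thus $\partial_tu_i-\beta_i\Delta u_i\to0$ in distributions, and $\partial_tu=\beta(t)\Delta u$. After a bi-Lipschitz change of time this is the heat equation. Hence
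\[
|\nabla u|+|\nabla^2u|+|\partial_tu|\le C_0(d,\Lambda)\quad\text{on }B'_{1/2}\times[-\tfrac12,0].
\]
By Step 1, $x_{d+1}/\eta-u(x',t)\to0$ in measure on the flow over this set.

\step{4}{Uniform convergence}
We show that this convergence is uniform for $|x'|\le\frac14$ and $t\ge-\frac14$. Suppose that there are points $(x_i,t_i)$ on the flows with $x_{i,d+1}/\eta\ge b_i+4\sigma$, where $b_i=u(x_i',t_i)$ and $\sigma\in(0,\frac12]$ is fixed. The opposite inequality is treated symmetrically. Fix $\varrho\le\frac14$ such that $|u-b_i|\le\sigma$ on $Q=\overline{B'_\varrho}(x_i')\times[t_i-\varrho^2,t_i]$, and let $M=16/\varrho^2$.

For $|z-x_i'|^2\le\sigma/M$ and $b\in[b_i+2\sigma,b_i+3\sigma]$, consider the function
\[
b+M\big(|x'-z|^2+t_i-t\big).
\]
It exceeds $x_{d+1}/\eta$ on the flow over the parabolic boundary of $Q$, but not at $(x_i,t_i)$. So there is a first contact point, and there $x_{d+1}/\eta\ge u+\sigma$. Near it the flow is a graph $x_{d+1}=\eta f$ with
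\[
\partial_tf=g\,a^{jk}\partial_{jk}f,\qquad a^{jk}=\delta^{jk}-\nu_j\nu_k .
\]
At the contact point $\nabla^2f\le2M$ and $\partial_tf\ge-M$, so $|\nabla^2f|+|\partial_tf|\le CM$. The parameters are recovered from the contact point by
\[
z=x'-\frac{\nabla f}{2M},\qquad b=f-M\big(|x'-z|^2+t_i-t\big).
\]
This map has Jacobian $|\partial_tf+M|\,|\det(\mathrm{Id}-\nabla^2f/2M)|\le CM$. Hence the measure of the contact points is bounded below independently of $i$. This contradicts the convergence in measure.

In particular $u(0,0)=0$. For large $i$ we obtain $|x_{d+1}-\eta\nabla u(0,0)\cdot x'|\le3C_0\theta^2\eta$ on the flow in $B_\theta\times[-\theta^2,0]$. If $3C_0\theta<\theta^\alpha$, this is the desired flatness, a contradiction.
\end{proof}

\begin{proposition}[$\eps$-Regularity]\label{prop:eps}
For $\alpha\in(0,1)$ there are $\eta_1>0$ and $C$ with the following property. Let $x_0\in\R^{d+1}$, $t_0\le T$ and $\eta\le\eta_1$. Assume that \eqref{flat} holds within $B_{2r}(x_0)$ for all $t\in[t_0-4r^2,t_0)$. Then, for $t\in[t_0-r^2,t_0)$, the set $\Gamma_t\cap B_r(x_0)$ is a graph in the direction $e$ of a function $u$ with
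\[
|\nabla u|+r^\alpha[\nabla u(\cdot,t)]_{C^\alpha}\le C\eta .
\]
The constants depend only on $d,\alpha,G,c_-$ and the number $N_1$ in \eqref{bad}.
\end{proposition}

\begin{proof}
The flow is $2\eta$-flat on the scale $r$ at each of its points in $B_r(x_0)\times[t_0-r^2,t_0)$. Pass from $\theta^jr$ to $\theta^{j+1}r$ by Lemma \ref{lem:imp} if the scale is good. Otherwise keep the direction and lose a factor $\theta^{-1}$. By \eqref{bad}, the flatness on the scale $\theta^jr$ is at most $2\theta^{-2N_1}\theta^{\alpha j}\eta$, which stays below $\eta_0$ if $\eta_1$ is small.

The directions converge at the rate $C\theta^{\alpha j}\eta$, and their limit is $\nu$ because the flow is smooth. Thus $|\nu-e|\le C\eta$. Comparing the directions at two points on a scale comparable to their distance gives the H\"older bound. Since $\nu\cdot e>0$ everywhere, there is only one sheet.
\end{proof}

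\subsection{Classification of Blow-Ups}

Fix $x_0\in\partial K_T$ and put $\tilde K_s=e^{s/2}(K_{T-e^{-s}}-x_0)$ and $\tilde\Gamma_s=\partial\tilde K_s$. Then $0\in\tilde K_s$, and $\dist(0,\tilde\Gamma_s)^2\le2d\Lambda$ by Lemma \ref{lem:nest}. The surfaces $\tilde\Gamma_s$ move with inward speed $gH-y$, where now $y=x\cdot\nu/2$. With $\gamma=(4\pi)^{-d/2}e^{-|x|^2/4}$ define
\[
F(s)=\int_{\tilde\Gamma_s}\gamma,\qquad
\mathcal D(s)=\int_{\tilde\Gamma_s}(H-y)^2\gamma,\qquad
\mathcal E(s)=\int_{\tilde\Gamma_s}(g-1)^2y^2\gamma .
\]
The area bound makes $F$ bounded. Since $gH-y=g(H-y)+(g-1)y$,
\begin{equation}\label{Fprime}
F'=-\int_{\tilde\Gamma_s}(gH-y)(H-y)\gamma\le-\tfrac12\mathcal D+\tfrac12\mathcal E .
\end{equation}
Moreover,
\begin{equation}\label{Ezero}
\int_s^{s+1}\mathcal E\to0\qquad\text{as }s\to\infty .
\end{equation}
Indeed, the regions $\{|x|>R\}$ and $\{c>n\}$ contribute arbitrarily little when $R$ and $n$ are large. The contribution of the remaining region tends to zero by \eqref{diss}.

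Let $\Theta_k$ be the Gaussian area of $S^k(\sqrt{2k})\times\R^{d-k}$. By \cite{St}, $2>\Theta_1>\dots>\Theta_d>1$. Put $\mathcal C=\{1,2,\Theta_1,\dots,\Theta_d\}$.

\begin{proposition}[Almost Stationary Intervals]\label{prop:shr}
Let $s_i\to\infty$ and $\int_{s_i-1}^{s_i+1}(\mathcal D+\mathcal E)\to0$. Along a subsequence, and uniformly for $|\sigma|\le\frac12$, the sets $\tilde K_{s_i+\sigma}$ and $\tilde\Gamma_{s_i+\sigma}$ converge locally in the Hausdorff sense to a set $K_\infty$ and its boundary. One of the following holds.
\begin{enumerate}
\item[(i)] $K_\infty$ is a half-space with $0\in\partial K_\infty$, and $F(s_i)\to1$.
\item[(ii)] $K_\infty$ is a hyperplane through $0$, and $F(s_i)\to2$.
\item[(iii)] $K_\infty$ is the solid cylinder bounded by a rotation of $S^k(\sqrt{2k})\times\R^{d-k}$, where $1\le k\le d$, and $F(s_i)\to\Theta_k$.
\end{enumerate}
The solution and $x_0$ may depend on $i$ if $\Lambda$ is uniform and $r_0=\infty$. In that case $s_i\to\infty$ is not needed.
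\end{proposition}

\begin{proof}
\step{1}{Convergence}
Shifting $s_i$ by $o(1)$, we may assume $\mathcal D(s_i)\to0$. Then $\tilde K_{s_i}$ is a shrinking sequence. Let $\V,E,\Sigma,I,O$ describe its limit. The speed $gH-y$ tends to zero in $L^2_{\rm loc}$ of space-time, and $H$ is bounded in $L^2_{\rm loc}$ of space-time. So the area measures and the characteristic functions at the times $s_i+\sigma$ have the same limits, uniformly for $|\sigma|\le\frac34$.

Let $|\sigma|\le\frac12$. Compact subsets of $I$ lie in $\tilde K_{s_i+\sigma}$ by Lemma \ref{lem:om}(ii). Compact subsets of $O$ miss $\tilde K_{s_i+\sigma}$ by Lemma \ref{lem:clear}, applied from a slightly earlier time. This gives Hausdorff convergence to $K_\infty=I\cup\Sigma$ and to $\Sigma$. Also $\Sigma\ne\emptyset$, because $\dist(0,\tilde\Gamma_s)$ is bounded.

\step{2}{Smoothness of $\Sigma$}
Let $p\in\Sigma$. By Proposition \ref{prop:static} and \eqref{mult}, a tangent cone at $p$ is a hyperplane of multiplicity one or two. In the first case $\Sigma$ is smooth near $p$ by Allard's theorem.

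In the second case let $P$ be this hyperplane, translated to $p$. Both of its sides are exterior. Fix a small $\eps$. There are arbitrarily small $r$ such that $K_\infty$ is $\eps r/2$-close to $P$ in $B_{3r}(p)$ and $\|\V\|(B_r(p))\le(2+\eps)|B'_r|$. Apply Lemma \ref{lem:sep} with $h=\eps r$ to the parabolically rescaled flow whose slice at time $-1$ is $\tilde K_{s_i}$. Its slice at time $-1+Nh^2$ converges to $\sqrt{1-Nh^2}\,K_\infty$, which is $O(h^2)$-close to $K_\infty$ near $p$. So the lemma applies for small $r$ and large $i$.

Thus the two sides of $P$ belong to different components of $B_r(p)\setminus\tilde K_{s_i}$. The boundary in $B_r(p)$ of one of them is a union of components of $\tilde\Gamma_{s_i}\cap B_r(p)$. Both this union and the rest of $\tilde\Gamma_{s_i}\cap B_r(p)$ meet every segment normal to $P$ that joins the two sides. In the limit we obtain $\V=\V_1+\V_2$ in $B_r(p)$, where each $\V_l$ is integral, has mean curvature $-x^\perp/2$, and has mass at least $(1-C\eps)|B'_r|$. Each mass is therefore at most $(1+C\eps)|B'_r|$.

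By Allard's theorem, $\V_1$ and $\V_2$ are smooth of multiplicity one near $p$. Both are tangent to $P$ at $p$, so they are graphs over $P$. If the graphs differed on a ball around $p$, Hopf's boundary point lemma for their difference would give a point of transversal intersection. This is excluded by Proposition \ref{prop:static}. So $\Sigma$ is smooth near $p$.

\step{3}{Identification of $\Sigma$}
Since $H>0$, the negative part of $x\cdot\nu$ tends to zero in $L^1_{\rm loc}$. For $\phi\in C_c^\infty(\R^{d+1})$ this gives
\[
\int\phi\,|x^\perp|\,\mathrm d\|\V\|=\lim_i\int_{\tilde\Gamma_{s_i}}\phi\,x\cdot\nu=\int_{\partial^*E}\phi\,x\cdot\nu_E .
\]
So $x^\perp=0$ on components of multiplicity two, and $x\cdot\nu_E\ge0$ on components of multiplicity one. By Proposition \ref{prop:CM}, each component is a hyperplane through $0$ or a round cylinder, and cylinders have multiplicity one. Any two of these hypersurfaces intersect, so $\Sigma$ is connected. The set $K_\infty$ is now determined by \eqref{mult} and the sign of $x\cdot\nu_E$. The area bound controls the tails of $F$.
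\end{proof}

\begin{lemma}[No Upcrossings]\label{lem:up}
Let $a<b$ and $[a,b]\cap\mathcal C=\emptyset$. In the setting of Proposition \ref{prop:shr} there is no sequence of intervals $[s_i',s_i'']$ with $F(s_i')=a$, $F(s_i'')=b$ and $\eps_i:=\sup_{s\ge s'_i}\int_s^{s+1}\mathcal E\to0$.
\end{lemma}

\begin{proof}
Shrinking the intervals, we may assume $a\le F\le b$ on them. By \eqref{Fprime},
\[
2(b-a)+\int_{s_i'}^{s_i''}\mathcal D\le\eps_i(s_i''-s_i'+1).
\]
So the lengths tend to infinity, and there are subintervals of length two on which $\int(\mathcal D+\mathcal E)\le C\eps_i$. Proposition \ref{prop:shr} gives a point of $\mathcal C$ in $[a,b]$, a contradiction.
\end{proof}

Since $\mathcal C$ is finite, \eqref{Ezero} and Lemma \ref{lem:up} show that $F$ has a limit $F_\infty$. By \eqref{Fprime} we then have $\int_{s-1}^{s+1}\mathcal D\to0$. So Proposition \ref{prop:shr} applies to every sequence $s_i\to\infty$, the convergence is uniform for $\sigma$ in bounded sets, and $F_\infty\in\mathcal C$.

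\begin{proposition}[Multiplicity One]\label{prop:one}
We have $F_\infty\ne2$.
\end{proposition}

\begin{proof}
Suppose $F_\infty=2$, and translate $(x_0,T)$ to $(0,0)$. Let $\kappa=9d\Lambda$ and $t_*=-1/(2\kappa)$. Define $m(r)$ as the infimum of $|x-z|/r$ over all $x,z\in B_{3r/4}$ that lie in different components of $B_r\setminus K_{t_*r^2}$. By Proposition \ref{prop:shr} and Lemma \ref{lem:sep}, $m(r)\to0$ as $r\to0$. On the other hand $m(r)>0$, because the slice is smooth and embedded. We reach a contradiction by proving
\begin{equation}\label{double}
m(r/10)\ge2m(r)\qquad\text{for all small }r.
\end{equation}

Rescale $r$ to one and let $t^*=t_*/100$. For $t\in[t_*,t^*/2]$, the sets $K_t$ are as close as we wish, in $B_3$, to a fixed hyperplane through $0$ with normal $\nn$. By Lemma \ref{lem:sep}, the components $U^\pm$ of $B_1\setminus K_{t^*}$ that contain $\pm\nn/2$ are different. By Lemma \ref{lem:om}(ii), each component of $B_{1/10}\setminus K_{t^*}$ that meets $B_{3/40}$ contains one of the points $\pm\nn/20$. So of two different such components, one lies in $U^+$ and the other in $U^-$.

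For $t\in[t_*,t^*]$ let $U^\pm_t$ be the closure of $U^\pm\setminus K_t$, intersected with $\overline{B_{2/3}}$. These two sets are disjoint. Fix $0<m<m(r)\le1/64$ and consider
\[
Z=|x-z|-m\psi(x,t)^2,\qquad\psi=\big(1-4|x|^2-\kappa(t-t_*)\big)_+,\qquad x\in U_t^+,\ z\in U_t^- .
\]
We have $Z>0$ at $t=t_*$. Suppose that $Z$ has a first zero. There $\psi>0$, so $x$ and $z$ lie in $B_{2/3}$. With $e=(x-z)/|x-z|$, minimality gives $x,z\in\Gamma_t$ and
\[
\nu(z)=-e,\qquad \ell\,\nu(x)=e-m\nabla(\psi^2)\quad\text{for some }\ell>0 .
\]
The angle $\vartheta$ between $e$ and $\nu(x)$ is acute and satisfies $\sin\vartheta\le8m\psi$.

Choose orthonormal bases of the two tangent spaces that agree except for their first vectors, which enclose the angle $\vartheta$. The component of the difference of the first vectors orthogonal to $e$ has length $1-\cos\vartheta\le\sin^2\vartheta$. Sum the second derivatives of $Z$ along the corresponding pairs of geodesics. Since $\nabla^2(\psi^2)\ge-16\psi\,\mathrm{Id}$, we obtain
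\[
\ell H(x)+H(z)\le\frac{(8m\psi)^4}{m\psi^2}+16dm\psi\le(16d+1)m\psi .
\]
The time derivative of $Z$ along the two normal trajectories is non-positive. Therefore
\[
2\kappa m\psi\le\ell v(x)+v(z)\le\Lambda(16d+1)m\psi ,
\]
which contradicts the choice of $\kappa$.

Hence $Z>0$ up to time $t^*$. At that time $\psi^2\ge\frac15$ on $B_{1/10}$. Letting $m\nearrow m(r)$ gives \eqref{double}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose first that $F_\infty=1$. Let $\eta>0$, and fix $\sigma\ll\eta$. For small $r$, Proposition \ref{prop:shr} gives \eqref{flat} in $B_{3r}(x_0)$, with $\eta/2$ in place of $\eta$, for $T-4r^2\le t\le T-\sigma^2r^2$. By Lemma \ref{lem:nest}, \eqref{flat} persists in $B_{2r}(x_0)$ up to time $T$. Proposition \ref{prop:eps} gives (a).

Otherwise $F_\infty=\Theta_k$ for some $k$. The parabolically rescaled flows subconverge in the Hausdorff sense to a shrinking solid cylinder. So Proposition \ref{prop:eps} applies on a fixed small scale around each point of the limit cylinder. This gives the convergence in (b), which is incompatible with (a).

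Next we show that $c\to\infty$. The integral $\int_{\Gamma_t}\Phi_{x_0,T}$ is scale invariant and non-increasing. By Theorem \ref{thm:mono}, $\int^\infty\int_{\tilde\Gamma_s}y^2\Phi\,\mathrm ds<\infty$ in the rescaled variables. On bounded sets $y^2\to k/2$ uniformly, by the $C^1$ convergence, and the tails are uniformly small. Hence $\int_{\Gamma_t}\Phi_{x_0,T}\to0$ as $t\to T$.

Given $\eps>0$, fix $t'$ with $\int_{\Gamma_{t'}}\Phi_{x_0,T}<\eps$. Let $(x,t)$ be a point of the flow close to $(x_0,T)$. By continuity and by Theorem \ref{thm:mono} centered at $(x,t)$,
\[
\eps>\int_{\Gamma_{t'}}\Phi_{x,t}\ge\lim_{t''\nearrow t}\int_{\Gamma_{t''}}\Phi_{x,t}=\int_{c(x,t)}^\infty\omega(l)\big(4\pi D(l)\big)^{d/2}\,\mathrm dl .
\]
So $c(x,t)\to\infty$.

Points of $\partial K_T$ near a flat point are not cylindrical, so $S$ is compact. Let $x_0\in S$ and $\eps>0$. Since $K_T\subset K_{T-\sigma^2r^2}$ for every $\sigma$, the set $K_T\cap B_r(x_0)$ lies within distance $\eps r$ of a $(d-k)$-plane for all small $r$. The covering argument in \cite[Section 3.4]{Si96} gives $\dim S\le d-1$.
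\end{proof}

\subsection{Smoothness at Flat Points}\label{sec:smooth}

Now let $d\le3$. We close a loop of estimates in which the maximum of $c$ enters only through its logarithm.

We first fix the exponents, by a perturbation argument in the manner of Meyers \cite{Me}. The operator $\Lambda\Delta(\partial_t-\Lambda\Delta)^{-1}$ has norm one on $L^2(\R^d\times\R)$ and is bounded on $L^{3/2}$. By the Riesz--Thorin theorem there is $p\in(\frac32,2)$ such that its norm $C_p$ on $L^p$ satisfies $C_p(\Lambda-1)<\Lambda$. The term $(g-\Lambda)\Delta$ can then be absorbed. So the $W^{2,1}_p$ estimates, and their interior versions, hold for $\partial_t-g\,a^{jk}\partial_{jk}$ whenever $1\le g\le\Lambda$ and $a^{jk}$ is uniformly close to $\delta^{jk}$. No continuity of $g$ is needed. Put
\[
\frac1q=\frac1p-\frac12,\qquad \gamma=2-\frac3p,\qquad \delta=\min\Big\{\frac1{24},\frac1{2q}\Big\},\qquad\alpha=1-\gamma\delta .
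\]
Then $q>6$, and $W^{2,p}$ embeds into $C^\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider a flat point. After rescaling and by Proposition \ref{prop:eps}, the flow near it is the graph of a function $u$ on $B_1'\times[-1,0)$. Here $t=0$ corresponds to $T$, and $\|u(\cdot,t)\|_{C^{1,\alpha}}$ is as small as we wish. Write $J=\sqrt{1+|\nabla u|^2}$ and $a^{jk}=\delta^{jk}-\nu_j\nu_k$.

Let $\xi=|x'|^2-x_{d+1}$, restricted to the graph. Since $v>0$ and the slope is small, $\partial^\square\xi\ge0$. Fix $t_1\in(-\frac18,0)$. No constant below depends on $t_1$. For $r\in[\frac14,\frac12]$ put
\[
\Omega_r(t)=\{x':\xi(x',t)<r\},\qquad Q_r=\{(x',t):-r\le t\le t_1,\ x'\in\Omega_r(t)\}.
\]
For $r<R$ let $\lambda=(R-r)^{-1}$. As $u$ decreases in time, backward parabolic cylinders of radius $1/(4\lambda)$ about points of $Q_r$ lie in $Q_R$. Hence interior estimates pass from $Q_R$ to $Q_r$ at the cost of a power of $\lambda$. We use intermediate radii without comment.

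With $f=\sqrt{D(c)}\,\Delta_\Gamma\mu$ and norms taken on $\Omega_r(t)$, define
\[
m_r(t)=1+\|v\|_{L^\infty},\qquad a_r(t)=1+\|A\|_{L^\infty},\qquad b_r(t)=2+\|v\|_{W^{2,p}}+\|f\|_{L^2}.
\]
Further, let
\[
X(r)=\|b_r\|_{L^p(-r,t_1)},\qquad L(r)=\sup_{Q_r}\log(e+c).
\]

\step{1}{The speed}
Since $H=-\Div(\nabla u/J)$ and $\nabla u\in C^\alpha$, the mean of $H$ over a ball of radius $\varrho$ is at most $C\varrho^{\alpha-1}$. As $0<v\le\Lambda H$, we get on $\Omega_r(t)$
\[
v\le C\varrho^{-\gamma\delta}+C\lambda^2\varrho^\gamma b_R\qquad\text{for }\varrho\le1/(4\lambda).
\]
The choice $\varrho=b_R^{-1/\gamma}/(4\lambda)$ gives
\begin{equation}\label{e1}
m_r\le C\lambda^Cb_R^\delta .
\end{equation}

\step{2}{The second fundamental form}
We claim that
\begin{equation}\label{e2}
a_r\le C\lambda^CL(R)\,b_R^{2\delta}.
\end{equation}
For $d=1$ we have $a_r\le m_r$, and the factor $L(R)$ is not needed. Let $d\in\{2,3\}$.

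By (G2), $\|\Delta_\Gamma\mu\|_{L^2(\Omega_R)}\le e^{CL(R)}b_R$, and $\mu$ is bounded by \eqref{G}. Since $d\le3$, the elliptic De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} bounds $\mu$ in $C^{\gamma'}$ for some fixed $\gamma'\in(0,\gamma]$. We also have $|\mathrm dg/\mathrm d\mu|=c\le e^{L(R)}$. So $H=v/g$ is H\"older continuous, and Schauder's estimate for $a^{jk}\partial_{jk}u=-JH$ gives, on an intermediate domain,
\[
[\nabla^2u]_{C^{\gamma'}}\le M:=C\lambda^Ce^{CL(R)}b_R^2 .
\]

Next we bound the means of $\nabla^2u$. Fix $x'\in\Omega_r(t)$, and let $m$ be the value of $m_{r'}$ at an intermediate radius $r'$. The interior $W^{2,2}$ estimate, applied to $u$ minus an affine function, shows that the $L^2$ mean of $\nabla^2u$ over $B'_\varrho(x')$ is at most $C(m+\varrho^{\alpha-1})$. Freeze the coefficients at $x'$. The resulting right-hand side has $L^2$ mean at most
\[
Cm+C\varrho^\alpha(m+\varrho^{\alpha-1})\le Cm .
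\]
Let $\Psi(\varrho)$ be the $L^2$ mean oscillation of $\nabla^2u$ on $B'_\varrho(x')$. Comparison with a solution of the homogeneous frozen equation gives $\Psi(\theta\varrho)\le C\theta\Psi(\varrho)+C_\theta m$. Hence $\Psi(\varrho)\le C\lambda m$ for all $\varrho\le1/(C\lambda)$. Summing over dyadic scales,
\[
|\nabla^2u(x')|\le C\lambda m\log(1/\varrho)+M\varrho^{\gamma'}.
\]
Take $\varrho=M^{-1/\gamma'}/(C\lambda)$. Together with \eqref{e1} this proves \eqref{e2}.

\step{3}{The chemical potential}
Let $\zeta$ be a cut-off function of $\xi$ and $t$ that equals one on $Q_r$ and vanishes near the parabolic boundary of $Q_R$. We may assume $|\nabla_\Gamma\zeta|\le C\lambda$ and $|\partial^\square\zeta|\le C\lambda a_R$. We have
\[
\partial^\square\mu=\sqrt D\,\big(f+c\sqrt D\,vH\big),\qquad
\partial^\square|\nabla_\Gamma\mu|^2=2\nabla_\Gamma\mu\cdot\nabla_\Gamma\partial^\square\mu+2vA(\nabla_\Gamma\mu,\nabla_\Gamma\mu),
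\]
and $c\sqrt D\le C$ by \eqref{G}. Integration by parts and Young's inequality give
\[
\ddt\int\zeta^4|\nabla_\Gamma\mu|^2\le-\frac32\int\zeta^4f^2+Ca_R^4+C\lambda^2a_R^2\int\zeta^2|\nabla_\Gamma\mu|^2 .
\]
Let $w=\int_c^\infty D$. Then $\nabla_\Gamma w=-\nabla_\Gamma\mu$, and $0\le w\le C\sqrt D$ by \eqref{G}. Therefore
\[
\int\zeta^2|\nabla_\Gamma\mu|^2=\int\zeta^2w\Delta_\Gamma\mu+2\zeta w\nabla_\Gamma\zeta\cdot\nabla_\Gamma\mu
\le C\|\zeta^2f\|_{L^2}+C\lambda^2+\frac12\int\zeta^2|\nabla_\Gamma\mu|^2 .
\]
Combining the two estimates, we get $\ddt\int\zeta^4|\nabla_\Gamma\mu|^2+\int\zeta^4f^2\le C\lambda^4a_R^4$. Thus
\begin{equation}\label{ef}
\|f\|_{L^2(Q_r)}\le C\lambda^2\|a_R\|_{L^4}^2 .
\end{equation}

\step{4}{Second derivatives of the speed}
By \eqref{evol}, $\partial^\square v=g\Delta_\Gamma v+g|A|^2v+H\partial^\square g$. Here $\partial^\square g=-c\,\partial^\square\mu$, so $|\partial^\square g|\le C(|f|+H^2)$. In graph coordinates the first order terms of $\partial^\square-g\Delta_\Gamma$ cancel, because this operator annihilates the coordinate functions. Hence
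\[
|\partial_tv-g\,a^{jk}\partial_{jk}v|\le Ca_R\big(|f|+a_R^2\big)\quad\text{on }Q_R .
\]
The interior $W^{2,1}_p$ estimate, H\"older's inequality and \eqref{ef} give, since $3p<6<q$,
\begin{equation}\label{e3}
X(r)+\|\partial_tv\|_{L^p(Q_r)}\le C\lambda^C\|a_R\|_{L^q}^3 .
\end{equation}

\step{5}{The concentration}
Now let $\zeta=R-\xi$ on $Q_R$. This function vanishes on the lateral boundary and satisfies $\partial^\square\zeta\le0$, $|\nabla_\Gamma\zeta|\le C$ and $|\Delta_\Gamma\zeta|\le Cm_R$. Consider a spatial maximum of $\zeta c$ at which $\zeta c\ge1$. There $D(c)\le C\zeta^2$ by \eqref{G}. Using $D'\le0$ and the conditions for a maximum of $\log(\zeta c)$, we find
\[
\partial^\square\log(\zeta c)\le D(c)\frac{\Delta_\Gamma c}c+vH
\le D(c)\Big(\frac{2|\nabla_\Gamma\zeta|^2}{\zeta^2}-\frac{\Delta_\Gamma\zeta}\zeta\Big)+vH\le Cm_R^2 .
\]
The concentration is bounded for $t\le-\frac14$, and $\zeta\ge1/\lambda$ on $Q_r$. Therefore
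\begin{equation}\label{e4}
L(r)\le C\lambda\|m_R\|_{L^2}^2 .
\end{equation}

\step{6}{Conclusion}
Since $2\delta q\le p$, the estimates \eqref{e2} and \eqref{e3} give $X(r)\le C\lambda^CL(R)^3X(R)^{6\delta}$. The estimates \eqref{e1} and \eqref{e4} give $L(r)\le C\lambda^CX(R)^{2\delta}$. As $\delta\le1/24$, the finite quantity $Y=X+L^6$ satisfies
\[
Y(r)\le C(R-r)^{-C}\,Y(R)^{3/4}.
\]
Iterating along the radii $\frac12-2^{-j-3}$, $j\ge0$, we obtain $Y(\frac38)\le C$, independently of $t_1$. So on $Q_{1/4}$ the concentration is bounded and $A\in L^q_tL^\infty_x$, up to time $0$.

In graph coordinates, \eqref{sys2} is now a uniformly parabolic equation in divergence form. Its drift is bounded by $C|A|$ and its source by $C|A|^2$. Since $q>d+2$, the function $c$ is H\"older continuous \cite[Chapter III]{LSU}. So is $\nabla u$, by interpolation between the $C^{1,\alpha}$ bound and $\partial_tu\in L^q_tL^\infty_x$. Schauder estimates, applied alternately to the equations for $u$ and $\mu$, then bound all derivatives up to time $0$.

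If $S$ were empty, finitely many such neighborhoods would cover $\partial K_T$. The solution would extend smoothly to time $T$ and, by \cite{ABG1}, beyond it. This contradicts the maximality of $T$. At points of $S$, both curvature and concentration are unbounded by Theorem \ref{thm:A}(b).
\end{proof}

\subsection{Round Points}

\begin{proof}[Proof of Corollary \ref{cor:round}]
(i) By Theorem \ref{thm:B} there is a cylindrical point, and $k=d=1$. So the curve shrinks to a round point and $g(c)\to1$ uniformly.

Apply Steps 1, 3 and 4 of the last proof to the parabolically rescaled flows, which are graphs on a fixed small scale. Their constants do not depend on $\max c$. Since $a_r\le m_r$, we get $X(r)\le C\lambda^CX(R)^{3\delta}$. Hence the rescaled speeds are bounded in $W^{2,1}_p$. As $p>\frac32$, they are equicontinuous. So the rescaled curvatures $v/g$ converge uniformly, and the convergence is in $C^2$.

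(ii) Suppose that solutions $K_t^i$ with $\min c_0^i\to\infty$ do not shrink to round points. Let $T_i$ be their maximal times and $\Lambda_i=g(\min c^i_0)\to1$. By Theorem \ref{thm:B} there are cylindrical points $x_i$, and they have $k<d$. For these solutions $r_0=\infty$. For fixed $n$ and large $i$ all scales are $n$-good, so the constants in Proposition \ref{prop:eps} are uniform.

Let $K^*_t$ be the mean curvature flow of $K_0$. By \cite{Hu84} it shrinks to a round point $x_*$ at a time $T_*$. Since $H\le v\le\Lambda_iH$, the comparison principle gives
\begin{equation}\label{sand}
K^*_{\Lambda_it}\subset K^i_t\subset K^*_t ,
\end{equation}
and in particular $T_i\le T_*$.

Suppose that $T_i\le T_*-\eps$ along a subsequence. Put $r_i=\min\{r,\sqrt{T_i}/4\}$ for a small fixed $r$. By \eqref{sand}, the hypothesis of Proposition \ref{prop:eps} holds at $(x_i,T_i)$ on the scale $r_i$, with $\eta\le C(\eps)r+o(1)$. Then $x_i$ is not cylindrical, a contradiction. So $T_i\to T_*$ and $x_i\to x_*$.

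Let $F_i$ be the Gaussian area based at $(x_i,T_i)$. By Lemma \ref{lem:om}, the perimeter of $K^i_t$ is at most that of $K_t^*$. Together with \eqref{sand} and lower semicontinuity, this gives convergence of the area measures. So for fixed $s$, $F_i(s)$ converges to the corresponding quantity for $K^*$, which tends to $\Theta_d$ as $s\to\infty$.

Choose $\Theta_d<a<b<\Theta_{d-1}$. There is $s_*$ with $F_i(s_*)<a$ for all large $i$, whereas $\lim_{s\to\infty}F_i(s)\ge\Theta_{d-1}>b$. Since $\mathcal E_i\le C(\Lambda_i-1)^2\to0$, this contradicts Lemma \ref{lem:up}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Results on Varifolds and Self-Shrinkers}

Besides Allard's compactness and regularity theorems and the constancy theorem, all of which can be found in \cite{Si83}, we use the following results.

\begin{proposition}[Parity, {\cite[Theorem 1.2]{W09}}]\label{prop:parity}
Let smooth domains $K^i$ converge to $E$ in $L^1_{\rm loc}$. Let their boundaries converge, with locally bounded first variation, to an integral varifold $\V$. Then, $\Ha$-almost everywhere, the multiplicity of $\V$ is odd on the reduced boundary $\partial^*E$ and even elsewhere.
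\end{proposition}

\begin{proposition}[Stable Varifolds, \cite{Wi,SS}]\label{prop:wick}
Let $d\le6$, and let $\V$ be a stationary integral $d$-varifold in $\R^{d+1}$ with $\|\V\|(B_R)\le CR^d$ for all $R$. Assume that $\int|A|^2\varphi^2\le\int|\nabla_\Sigma\varphi|^2$ for all smooth $\varphi$ with compact support in the smooth part of its support $\Sigma$. Assume also that no tangent cone is supported on three or more half-hyperplanes with a common boundary. Then $\Sigma$ is a union of parallel hyperplanes.
\end{proposition}

By Hopf's boundary point lemma, the condition on tangent cones implies the $\alpha$-structural hypothesis of \cite{Wi}. So $\Sigma$ is smooth by the main theorem of that paper, and flat by the curvature estimate of \cite{SS}. For $d=1$ one applies this to $\V\times\R$.

\begin{proposition}[Mean Convex Self-Shrinkers, {\cite{Hu90}, \cite[Theorem 10.1]{CM}}]\label{prop:CM}
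Let $\Sigma\subset\R^{d+1}$ be a smooth, complete, connected, embedded hypersurface with polynomial area growth and $H=x\cdot\nu/2\ge0$. Then $\Sigma$ is a hyperplane through the origin or a rotation of $S^k(\sqrt{2k})\times\R^{d-k}$ with $1\le k\le d$.
\end{proposition}

\end{document}
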